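\documentclass[12pt, leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\mathrm{cl}}

\title{Grounded Abstraction and Relative Categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh and Ebels-Duggan \cite{WED} showed that abstraction principles are seldom relatively categorical, and concluded that neo-logicism and the categoricity tradition are largely incompatible. We show that the incompatibility disappears once abstraction, like arithmetic and set theory, is given an induction axiom. We associate such an axiom to every logical abstraction principle, of any arity and any order. On infinite universes, (i) the axiom can be satisfied whenever the principle can, and (ii) any bijection between the non-abstracts of two operators satisfying it extends to exactly one isomorphism. So \emph{every} logical abstraction principle has a conservative extension which is relatively categorical. Even with no added axioms, any two operators for the same principle have canonically isomorphic cores of pure abstracts. The results extend to iterated abstraction, but fail for arbitrary second-order axioms. The proofs are deductive, and use a choice schema and a pairing function but no well-ordering.
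\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about whether abstraction principles can determine the structure of the objects which they introduce. An \emph{abstraction principle} is an axiom
\begin{equation}
A[E]:\qquad \forall\,\alpha,\beta\;(\partial\alpha=\partial\beta\leftrightarrow E(\alpha,\beta)),
\end{equation}
where $\partial$ does not occur in $E$. The variables $\alpha,\beta$ may range over objects, concepts, relations of any fixed arity and order, or fixed-length sequences of these. The values of the operator $\partial$ are objects, called \emph{abstracts}. The principle is \emph{logical} if $E$ contains no non-logical vocabulary. Taking $E$ to be equinumerosity gives Hume's Principle, on which Wright and Hale propose to found arithmetic \cite{HW}.

Another tradition, descending from Dedekind and Zermelo, asks that a foundational theory be \emph{relatively categorical} (\cite{Parsons}, \cite{McGee}). Two agents who accept the theory, each with her own vocabulary, should be able to prove that their structures are isomorphic. Walsh \cite{Walsh} showed that Hume's Principle passes a form of this test. Walsh and Ebels-Duggan \cite{WED}, who call the two agents Hero and Claudio, showed that little else does. For principles on concepts, the natural map $\partial_1X\mapsto\partial_2X$ is guaranteed to be an isomorphism between the agents' abstracts only if $E$ never distinguishes a concept of abstracts from an equinumerous concept. Ebels-Duggan \cite{ED} then showed that it does not help to allow other isomorphisms. The moral drawn in \cite{WED} is that one must largely choose between abstraction and categoricity.

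However, the axioms for successor are not categorical without induction, and Zermelo's theorem \cite{Zermelo} needs foundation. So we should ask whether abstraction principles have an induction axiom of their own. When the abstracts are sets it is clear what this should be. But an arbitrary $E$ comes with no membership relation, and it may compare relations spread over the whole universe. It is not apparent that its abstracts can be thought of as generated from anything. We show that they always can.

Let $V$ be the concept of all objects, and call a concept \emph{large} if it is equinumerous with $V$. For logical $E$, say that a concept $S$ is a \emph{support} of $\alpha$ if
\begin{equation}\label{eq:support}
V\setminus S\text{ is large, and }E(\alpha,\pi\alpha)\text{ for every permutation $\pi$ of $V$ fixing $S$ pointwise.}
\end{equation}
The idea is that the abstract of $\alpha$ depends only on the objects in $S$. Call a concept $X$ \emph{closed} if $\partial\alpha\in X$ whenever $\alpha$ has a support included in $X$. The induction axiom is:
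\begin{equation}
{\tt Ind}:\qquad\text{the only closed concept containing all the non-abstracts is }V.
\end{equation}
An operator satisfying ${\tt Ind}$ is \emph{grounded}. The \emph{canonical theory} $C[E]$ consists of $A[E]$, ${\tt Ind}$, and the statement that the concept of non-abstracts is large.

Our background logic is described in \S\ref{sec:logic}. It is contained in the logic of \cite{WED} plus the assumption that $V$ is infinite. The main result is the following.

\begin{thm}\label{thm:main}
For every logical abstraction principle $A[E]$, of any arity and order, the following are provable:
\begin{enumerate}
\item If $\partial$ satisfies $A[E]$, then $f\circ\partial$ satisfies $C[E]$ for some injection $f:\rng(\partial)\to V$.
\item If $\partial_1,\partial_2$ satisfy $A[E]$ and are grounded, then every bijection between their non-abstracts extends to exactly one isomorphism from $(V,\partial_1)$ to $(V,\partial_2)$.
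\end{enumerate}
Hence $C[E]$ is relatively categorical, and it is conservative over $A[E]$ for logical sentences. Further, every sentence in its signature is provably equivalent in $C[E]$ to a logical sentence.
\end{thm}

Hero and Claudio might decline to accept anything beyond $A[E]$. They can still identify a part of their universes on which they must agree. Define the \emph{core} of an operator to be its least closed concept. For Hume's Principle the core consists of all the numbers, and in general one may think of it as consisting of the hereditarily pure abstracts.

\begin{thm}\label{thm:core}
For every logical abstraction principle $A[E]$, the following are provable of any operators $\partial_1,\partial_2$ satisfying $A[E]$, with cores $W_1,W_2$:
\begin{enumerate}
\item There is exactly one bijection $\Gamma:W_1\to W_2$ such that $\Gamma(\partial_1\alpha)=\partial_2(\pi\alpha)$ whenever $\pi$ is a permutation of $V$ agreeing with $\Gamma$ on a support of $\alpha$ included in $W_1$. In particular, $\Gamma(\partial_1\alpha)=\partial_2(\Gamma\alpha)$ whenever the field of $\alpha$ is included in $W_1$ and is not large.
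\item If both operators satisfy $C[E]$, then all isomorphisms from $(V,\partial_1)$ to $(V,\partial_2)$ agree at an object $x$ if and only if $x\in W_1$.
\end{enumerate}
\end{thm}

In practice neo-logicists also use principles which are not logical, since $E$ may mention operators introduced earlier. This is how the real numbers are obtained in \cite{Hale} and \cite{Shapiro00}. The method covers these too, provided that enough objects are left on which the earlier vocabulary imposes no structure. In Definition~\ref{defn:base} we call a theory with this feature a \emph{base}, and we define the analogue $T[E]$ of $C[E]$ over a base $T$. The background logic itself is a base.

\begin{thm}\label{thm:iterate}
Let $T$ be a base, and let $A[E]$ be an abstraction principle with $E$ in the signature of $T$. Then:
\begin{enumerate}
\item $T[E]$ is conservative over $T+A[E]$ for sentences in the signature of $T$.
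\item If $T$ is relatively categorical, so is $T[E]$.
\item $T[E]$ is again a base.
\end{enumerate}
\end{thm}

So categoricity can be maintained through any finite sequence of abstractions. This is a special feature of abstraction: a consistent second-order axiom need not have any conservative and relatively categorical strengthening (Proposition~\ref{prop:nonex}).

The closest earlier work is Fine's \cite{Fine}. The idea that a generated or minimal model of abstraction should be determined by its non-abstracts is his, and he proved theorems of this kind for certain principles and theories of abstraction on concepts (see \S\ref{sec:fine}). Our proofs adapt two tools from other subjects: the theorem of Dixon, Neumann and Thomas \cite{DNT} on subgroups of small index in symmetric groups, and the theorem of Trnkov\'a, Ad\'amek, Koubek and Reiterman \cite{TAKR} on initial algebras of functors. The link between them is that if $A[E]$ holds, then the action of permutations on the abstracts extends to an action of injections. Thus every satisfiable principle determines a functor, and its grounded models are the free algebras.

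In \S\ref{sec:logic} we fix the logic. In \S\ref{sec:supports} we show that supports exist and use them to make injections act. In \S\ref{sec:bijection} we construct the bijection which replaces the natural bijection of \cite{WED}, and in \S\ref{sec:proofs} we prove the three theorems. Examples and non-examples follow in \S\ref{sec:examples}. In \S\S\ref{sec:bad}--\ref{sec:fine} we turn to the Bad Company problem and to the work of Fine and Hodes.

\section{Background Higher-Order Logic}\label{sec:logic}

We work in second-order logic, or in logic of a higher finite order if $E$ requires it. Relations are extensional, and functions are identified with their graphs. Every theory includes, in its own signature, the full comprehension schema and the choice schema
\begin{equation}
{\tt AC}:\qquad \forall x\,\exists R\;\varphi(x,R)\rightarrow\exists R'\,\forall x\;\varphi(x,R'[x]).
\end{equation}
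Here $x$ ranges over objects, $R$ over relations of any one type, and $R'[x]$ is the section of $R'$ at $x$. Every theory also includes
\begin{equation}
{\tt Pair}:\qquad\text{there are at least two objects, and }V\times V\approx V,
\end{equation}
where $\approx$ is equinumerosity. Given two objects, ${\tt Pair}$ follows from the abstraction principle for ordered pairs. The logic of \cite[\S2]{WED} has comprehension, ${\tt AC}$ and a global well-order, and there ${\tt Pair}$ says just that $V$ is infinite. We use no well-order before \S\ref{sec:bad}. Models are Henkin models, so our results apply in particular to all infinite standard models.

By \emph{Russell's theorem} we mean the fact that no formula, even with parameters, defines an injection from concepts to objects. By ${\tt Pair}$, the universe is Dedekind-infinite and so includes a copy of $\mathbb Z$. By the Schr\"oder--Bernstein theorem, any concept including a large concept is large, and $V\times Y\approx V$ for non-empty $Y$. So we may identify any large concept with $V\times V$, or with $(\mathbb Z\times V)\sqcup V$, and so on, and we may split it into two large concepts. We need two more elementary facts, the first of which is proved by an argument of Tarski's.

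\begin{lem}\label{lem:large}
(a) If $X\cup Y$ is large, then $X$ or $Y$ is large. (b) If $S,S'\subseteq X$ and both $X\setminus S$ and $X\setminus S'$ are large, then every bijection $S\to S'$ extends to a permutation of $X$.
\end{lem}
\begin{proof}
For (a), identify $X\cup Y$ with $V\times V$. If $X$ includes a row $\{i\}\times V$, then it is large. Otherwise $Y$ meets every row, and ${\tt AC}$ gives an injection of $V$ into $Y$. For (b), adjoin a bijection between the two complements.
\end{proof}

A permutation $\pi$ of $V$ acts on every type by $\pi R=\{(\pi a_1,\ldots,\pi a_n):R(a_1,\ldots,a_n)\}$. The \emph{field} of an object $x$ is $\{x\}$, and the field of a relation or sequence is the union of the fields of its relata or terms. Then $\pi\alpha$ depends only on the restriction of $\pi$ to the field of $\alpha$, and we use the same notation for injections defined on this field.

An \emph{isomorphism} between two copies of a finite signature $\sigma$ is a permutation of $V$ carrying each symbol of the first copy to the corresponding symbol of the second. For operators this means that $\pi(\partial_1\alpha)=\partial_2(\pi\alpha)$ for all $\alpha$. By induction on formulas, isomorphisms provably preserve every $\sigma$-formula. A theory is \emph{relatively categorical} if two copies of it, in disjoint signatures, together prove that there is an isomorphism between them. Such an isomorphism restricts to an isomorphism between the structures induced on the abstracts, which are the structures compared in \cite{WED}.

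\section{Supports}\label{sec:supports}

In this section and the next we fix a large concept $U$, which for logical principles will be $V$. For $X\subseteq U$, let $\Sym(X)$ be the group of permutations of $U$ fixing $U\setminus X$ pointwise. We also fix a concept $Q$ and an \emph{action} of $\Sym(U)$ on $Q$. By this we mean a formula, perhaps with parameters, defining $g\cdot q\in Q$ for $g\in\Sym(U)$ and $q\in Q$, such that $1\cdot q=q$ and $(gh)\cdot q=g\cdot(h\cdot q)$. Talk of groups of permutations is shorthand for talk of the formulas defining them. What matters is that the elements of $Q$ are objects, so that Russell's theorem applies.

Say that $X\subseteq U$ is \emph{inert} for $q$ if $X$ is large and every member of $\Sym(X)$ fixes $q$. Say that $S\subseteq U$ is a \emph{support} of $q$ if $U\setminus S$ is inert for $q$. If $X$ is inert for $q$, then $gX$ is inert for $g\cdot q$, and likewise for supports. Two permutations agreeing on a support of $q$ have the same effect on $q$.

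The next two lemmas adapt arguments of \cite{DNT} to our logic.

\begin{lem}\label{lem:overlap}
If $A$ and $B$ are inert for $q$ and $A\cap B$ is large, then $A\cup B$ is inert for $q$.
\end{lem}
\begin{proof}
Let $g\in\Sym(A\cup B)$. By Lemma~\ref{lem:large}(a) and symmetry, we may suppose that $\{x\in A\cap B:gx\in A\}$ is large. Split it into large concepts $C$ and $C'$. Since $A\setminus gC\supseteq gC'$ and $A\setminus C\supseteq C'$, Lemma~\ref{lem:large}(b) gives $a\in\Sym(A)$ such that $ag$ fixes $C$ pointwise. The concepts $C$ and $C\cup(B\setminus A)$ are large, and their complements in $B$ include $C'$. So there is $b\in\Sym(B)$ with $bC=C\cup(B\setminus A)$. Then $b(ag)b^{-1}$ lies in $\Sym(A\cup B)$ and fixes $B\setminus A$ pointwise, so it lies in $\Sym(A)$. Thus $a$, $b$ and $bagb^{-1}$ all fix $q$, and so does $g$.
\end{proof}

\begin{lem}\label{lem:dense}
For every $q\in Q$, every large $X\subseteq U$ includes a concept inert for $q$.
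\end{lem}
\begin{proof}
Identify $X$ with $V\times V$, with rows $X_i=\{i\}\times V$. We first claim that there is an $i$ such that each $k\in\Sym(X_i)$ agrees on $X_i$ with some permutation fixing $q$. Otherwise ${\tt AC}$ supplies a counterexample $k_i$ for each $i$. For a concept $I$, let $k_I$ agree with $k_i$ on $X_i$ for $i\in I$, and be the identity elsewhere. If $i\in I\setminus J$, then $k_J^{-1}k_I$ agrees with $k_i$ on $X_i$, and so does not fix $q$. Hence $I\mapsto k_I\cdot q$ is injective, contrary to Russell's theorem.

Fix $i$ as in the claim, and put $Y=X_i$ and $H=\{g\in\Sym(Y):g\cdot q=q\}$. Then $H$ is normal in $\Sym(Y)$. For, let $g\in H$ and $k\in\Sym(Y)$, and let $k'$ fix $q$ and agree with $k$ on $Y$. Then $kgk^{-1}=k'gk'^{-1}$, which fixes $q$.

Call an involution in $\Sym(Y)$ a \emph{flip} if $Y$ can be partitioned into three large concepts so that the involution interchanges the first two and fixes the third pointwise. Any two flips are conjugate in $\Sym(Y)$: choose bijections between the first parts and between the third parts, and use the flips to transfer the former to the second parts. Now identify $Y$ with $V\times V\times\{0,1,2\}$, and for a concept $I$ let
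\begin{equation}\label{eq:flip}
t_I\text{ interchange }(j,x,0)\text{ with }(j,x,1)\text{ for }j\in I,\ x\in V,\text{ and fix everything else.}
\end{equation}
By Russell's theorem there are $I\neq J$ with $t_I\cdot q=t_J\cdot q$. So $H$ contains the flip $t_J^{-1}t_I=t_{I\triangle J}$, and by normality it contains all flips.

Finally, identify $Y$ instead with $(\mathbb Z\times V)\sqcup V$. The maps $(n,x)\mapsto(-n,x)$ and $(n,x)\mapsto(1-n,x)$, extended by the identity, are flips. So their composite, the shift $s:(n,x)\mapsto(n+1,x)$, lies in $H$. Given $g\in\Sym(\{0\}\times V)$, let $g^+$ act as a copy of $g$ on each $\{n\}\times V$ with $n\geq0$, and as the identity elsewhere. Then
\[
g=\bigl(g^+s(g^+)^{-1}\bigr)s^{-1}\in H.
\]
So $\{0\}\times V$ is inert for $q$.
\end{proof}

\begin{prop}\label{prop:supports}
Let $q\in Q$.
\begin{enumerate}
\item[(a)] $q$ has a support, and the intersection of two supports of $q$ is a support of $q$.
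\item[(b)] If $S$ is a support of $q$ and $j:S\to U$ is an injection, then $j$ agrees with some permutation of $U$ on some support $S'\subseteq S$ of $q$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), a support exists by Lemma~\ref{lem:dense}. We must show that if $A$ and $B$ are inert for $q$ then so is $A\cup B$. By Lemma~\ref{lem:overlap} we may suppose that $A\cap B$ is not large, so that $A\setminus B$ and $B\setminus A$ are large. Identify the first with $V\times V\times\{0,2\}$ and the second with $V\times V\times\{1\}$, and define $t_I$ by (\ref{eq:flip}). As before, some $t=t_I$ with $I\neq\emptyset$ fixes $q$. So $tA$ is inert for $q$. Since $A\cap tA\supseteq V\times V\times\{2\}$, Lemma~\ref{lem:overlap} shows that $A\cup tA$ is inert. Since $(A\cup tA)\cap B\supseteq I\times V\times\{1\}$, it shows in turn that $A\cup tA\cup B=A\cup B$ is inert.

For (b), by Lemma~\ref{lem:large}(b) it suffices to find a support $S'\subseteq S$ with $U\setminus jS'$ large. If $S$ is not large, then neither is $jS$, and $S'=S$ works by Lemma~\ref{lem:large}(a). If $S$ is large, take an inert $A\subseteq S$ by Lemma~\ref{lem:dense}. Then $S'=S\cap(U\setminus A)$ is a support by (a), and $U\setminus jS'\supseteq jA$.
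\end{proof}

For $X\subseteq U$, let $Q[X]$ consist of those $q\in Q$ with a support included in $X$. This is monotone in $X$, and $Q[\emptyset]$ consists of the fixed points of the action. Proposition~\ref{prop:supports}(a) gives
\begin{equation}\label{eq:meet}
Q[U]=Q,\qquad Q[X\cap Y]=Q[X]\cap Q[Y].
\end{equation}

By a \emph{partial injection} we mean an injection from a subconcept of $U$ into $U$. If $j$ is a partial injection and $q\in Q[\dom(j)]$, define
\begin{equation}\label{eq:injact}
j\cdot q=g\cdot q,\quad\text{where $g\in\Sym(U)$ agrees with $j$ on a support of $q$ included in }\dom(j).
\end{equation}
Such a $g$ exists by Proposition~\ref{prop:supports}(b). Any two choices agree on the intersection of two supports, so by Proposition~\ref{prop:supports}(a) they give the same value. When $j$ is a permutation of $U$, this is the original action.

\begin{prop}\label{prop:functor}
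Let $j$ be a partial injection and $X\subseteq\dom(j)$.
\begin{enumerate}
\item[(a)] If a partial injection $k$ agrees with $j$ on $X$, then $k\cdot q=j\cdot q$ for all $q\in Q[X]$.
\item[(b)] The map $q\mapsto j\cdot q$ is a bijection from $Q[X]$ onto $Q[jX]$, with inverse $q\mapsto j^{-1}\cdot q$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $q\in Q[X]$, choose a support $S\subseteq X$ of $q$ and a permutation $g$ agreeing with $j$ on $S$. This $g$ serves for $k$ as well, which proves (a). Further, $gS=jS\subseteq jX$ is a support of $j\cdot q=g\cdot q$, and $g^{-1}$ agrees with $j^{-1}$ on it. So $j\cdot q\in Q[jX]$ and $j^{-1}\cdot(j\cdot q)=q$. The same argument applied to $j^{-1}$ and $jX$ completes (b).
\end{proof}

Supports go back to the permutation models of Fraenkel and Mostowski. For actions of the monoid of injections of $\omega$, co-infinite supports are studied in \cite{LS}. In our setting neither the supports nor the action of injections is assumed: both follow from the fact that $Q$ consists of objects.

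\section{The Canonical Bijection}\label{sec:bijection}

Call an injection $f:Q\to U$ a \emph{placement}, and put $N_f=U\setminus\rng(f)$. A concept $Y\subseteq U$ is \emph{$f$-closed} if $f(Q[Y])\subseteq Y$. For $X\subseteq N_f$, let $\cl_f(X)$ be the intersection of the $f$-closed concepts including $X$. It exists by comprehension and is $f$-closed by monotonicity. Moreover,
\begin{equation}\label{eq:fix}
\cl_f(X)=X\sqcup f(Q[\cl_f(X)]),
\end{equation}
since the right side is included in the left and is therefore itself $f$-closed. We call $f$ \emph{grounded} if $\cl_f(N_f)=U$.

The first two propositions construct free algebras and prove their uniqueness. They follow the pattern of Dedekind's recursion theorem and of the initial algebra theorem of \cite{TAKR}, in the least fixed point form given in \cite{AMM}.

\begin{prop}\label{prop:inner}
Let $f$ be a placement and $X\subseteq N_f$, and suppose that $\cl_f(X)$ is large. Then there is a grounded placement $f^*$ with $N_{f^*}\approx X$.
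\end{prop}
\begin{proof}
Let $W=\cl_f(X)$, and let $\iota:U\to W$ be a bijection. Since $Q=Q[U]$, Proposition~\ref{prop:functor}(b) shows that $q\mapsto\iota\cdot q$ is a bijection from $Q$ onto $Q[W]$. So by (\ref{eq:fix}),
\[
f^*(q)=\iota^{-1}\bigl(f(\iota\cdot q)\bigr)
\]
defines a placement with $N_{f^*}=\iota^{-1}X$. Suppose that $Y\supseteq N_{f^*}$ is $f^*$-closed. Each member of $Q[\iota Y]$ is $\iota\cdot q$ for some $q\in Q[Y]$, and then $f(\iota\cdot q)=\iota(f^*q)\in\iota Y$. So $\iota Y$ is $f$-closed and includes $X$. Hence $\iota Y=W$, and $Y=U$.
\end{proof}

\begin{prop}\label{prop:recursion}
For $i=1,2$, let $f_i$ be a placement, let $X_i\subseteq N_{f_i}$, and let $W_i=\cl_{f_i}(X_i)$. Then every bijection $p:X_1\to X_2$ extends to exactly one bijection $\Gamma_p:W_1\to W_2$ such that
\begin{equation}\label{eq:rec}
\Gamma_p(f_1q)=f_2(\Gamma_p\cdot q)\quad\text{for all }q\in Q[W_1].
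\end{equation}
Further, if $p'$ is a restriction of $p$, then $\Gamma_{p'}$ is a restriction of $\Gamma_p$.
\end{prop}
\begin{proof}
Call a partial injection $j$ an \emph{approximation} if $p\subseteq j\subseteq W_1\times W_2$, and for each $x\in\dom(j)\setminus X_1$ there is $q\in Q[\dom(j)]$ with $x=f_1q$ and $jx=f_2(j\cdot q)$. Then $p$ is an approximation. By Proposition~\ref{prop:functor}(b), the inverse of an approximation is an approximation for the reversed data $f_2,f_1,p^{-1}$.

Let $Y$ consist of those $x\in U$ such that all approximations defined at $x$ agree there. Then $X_1\subseteq Y$. To see that $Y$ is $f_1$-closed, let $q\in Q[Y]$, and let $j,k$ be approximations defined at $f_1q$. As $f_1q\notin X_1$ and $f_1$ is injective, $q$ lies in $Q[\dom(j)]$ and in $Q[\dom(k)]$. By (\ref{eq:meet}) it lies in $Q[Y\cap\dom(j)\cap\dom(k)]$. So $j\cdot q=k\cdot q$ by Proposition~\ref{prop:functor}(a), whence $j(f_1q)=k(f_1q)$. Thus $W_1\subseteq Y$, and the union $\Gamma$ of all approximations is a function. By symmetry it is injective, and by Proposition~\ref{prop:functor}(a) it is an approximation.

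Next we show that $\dom(\Gamma)$ is $f_1$-closed. Let $q\in Q[\dom(\Gamma)]$, and put $x=f_1q$ and $y=f_2(\Gamma\cdot q)$. Then $x\in W_1$, and $y\in W_2$ because $\Gamma\cdot q\in Q[W_2]$. Suppose that $x\notin\dom(\Gamma)$. If $y=\Gamma x'$, then $x'\notin X_1$ since $y\notin X_2$. So $x'=f_1q'$ for some $q'$ with $\Gamma\cdot q'=\Gamma\cdot q$, and then $q'=q$ and $x'=x$, which is impossible. Hence $y\notin\rng(\Gamma)$. But then $\Gamma\cup\{(x,y)\}$ is an approximation not included in $\Gamma$, a contradiction.

So $\dom(\Gamma)=W_1$, and by symmetry $\rng(\Gamma)=W_2$. Being an approximation, $\Gamma$ satisfies (\ref{eq:rec}). Conversely, by (\ref{eq:fix}), any bijection $W_1\to W_2$ which extends $p$ and satisfies (\ref{eq:rec}) is an approximation, and so equals $\Gamma$. Finally, if $p'\subseteq p$, then $\Gamma_{p'}\cup p$ is a partial injection by (\ref{eq:fix}). It is an approximation for $p$, so it is included in $\Gamma$.
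\end{proof}

We call $\Gamma_p$ the \emph{canonical bijection} determined by $p$. The rest of this section identifies the objects which canonical bijections cannot move. We fix a placement $f=f_1=f_2$ and drop the subscripts.

\begin{lem}\label{lem:clmeet}
If $X,Y\subseteq N$, then $\cl(X)\cap\cl(Y)=\cl(X\cap Y)$.
\end{lem}
\begin{proof}
Let $Z=(U\setminus\cl(Y))\cup\cl(X\cap Y)$. It includes $X$, since $N\cap\cl(Y)=Y$. Suppose that $q\in Q[Z]$ and $fq\in\cl(Y)$. Then $q\in Q[\cl(Y)]$ by (\ref{eq:fix}), so $q\in Q[Z\cap\cl(Y)]\subseteq Q[\cl(X\cap Y)]$, and $fq\in\cl(X\cap Y)$. Thus $Z$ is closed, and $\cl(X)\subseteq Z$. This gives one inclusion, and the other is trivial.
\end{proof}

\begin{prop}\label{prop:fixed}
Suppose that $f$ is grounded and $N$ is large. Then $a\in U$ is fixed by $\Gamma_p$ for every permutation $p$ of $N$ if and only if $a\in\cl(\emptyset)$.
\end{prop}
\begin{proof}
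Each $\Gamma_p$ extends $\Gamma_\emptyset$, which by uniqueness is the identity on $\cl(\emptyset)$. For the converse, suppose that $a$ is fixed by all these $\Gamma_p$.

We first find $X\subseteq N$ with $N\setminus X$ large and $a\in\cl(X)$. Identify $N$ with $V\times V$, and fix an injection $e:V\times V\times\{0,1\}\to N$. For a concept $I$, let $p_I(i,x)$ be $e(i,x,1)$ if $i\in I$ and $e(i,x,0)$ otherwise. Then $\Gamma_{p_I}$ is a bijection from $U$ onto $\cl(p_IN)$, definable uniformly in $I$. By Russell's theorem there are $I\neq J$ with $\Gamma_{p_I}(a)=\Gamma_{p_J}(a)$. Put $X=\{(i,x):i\notin I\triangle J\}$, so that $N\setminus X$ is large and $p_IN\cap p_JN=p_IX$. By Lemma~\ref{lem:clmeet} and the last clause of Proposition~\ref{prop:recursion},
\[
\Gamma_{p_I}(a)\in\cl(p_IN)\cap\cl(p_JN)=\cl(p_IX)=\Gamma_{p_I}(\cl(X)).
\]
Hence $a\in\cl(X)$.

Now split $N\setminus X$ into two large parts, inject $X$ into the first, and extend this injection to a permutation $p$ of $N$ by Lemma~\ref{lem:large}(b). Then $a=\Gamma_p(a)\in\cl(X)\cap\cl(pX)=\cl(\emptyset)$.
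\end{proof}

\section{The Categoricity Theorems}\label{sec:proofs}

We treat logical and non-logical principles together.

\begin{defn}\label{defn:base}
A \emph{base} is a theory $T$ in a finite signature $\sigma$, together with $\sigma$-formulas defining concepts $P$ and $U$, such that $T$ proves:
\begin{enumerate}
\item[(i)] $P$ and $U$ are disjoint, and $U$ is large;
\item[(ii)] every permutation $g$ of $U$ extends to exactly one $\sigma$-automorphism $\widehat g$ fixing $P$ pointwise.
\end{enumerate}
Let $E(\alpha,\beta)$ be a $\sigma$-formula. Say that $S\subseteq U$ is a \emph{support} of $\alpha$ if $U\setminus S$ is large and $E(\alpha,\widehat g\alpha)$ for all $g\in\Sym(U\setminus S)$. The theory $T[E]$ consists of $T$, $A[E]$, and the following axioms, where $N=U\setminus\rng(\partial)$:
\begin{enumerate}
\item[(C1)] $\rng(\partial)\subseteq U$.
\item[(C2)] If $N\subseteq X\subseteq U$, and $\partial\alpha\in X$ whenever $\alpha$ has a support included in $X$, then $X=U$.
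\item[(C3)] $N$ is large.
\end{enumerate}
\end{defn}

One should think of $P$ as an antecedently given subject matter and of $U$ as a supply of spare objects. For example, any relational theory of the objects in $P$ becomes a base when we add that $U=V\setminus P$ is large and is disjoint from the fields of its relations. The \emph{trivial base} has empty signature, $P=\emptyset$ and $U=V$. Over it, supports are as in (\ref{eq:support}), axiom (C2) is ${\tt Ind}$, and $T[E]$ is $C[E]$.

\begin{prop}\label{prop:general}
For every base $T$ and $\sigma$-formula $E(\alpha,\beta)$, the following are provable from $T$:
\begin{enumerate}
\item[(a)] If $\partial$ satisfies $A[E]$, then $f\circ\partial$ satisfies $T[E]$ for some injection $f:\rng(\partial)\to U$.
\item[(b)] If $\partial_1,\partial_2$ satisfy $A[E]$, (C1) and (C2), then every bijection $U\setminus\rng(\partial_1)\to U\setminus\rng(\partial_2)$ extends to exactly one $\sigma$-automorphism which fixes $P$ pointwise and carries $\partial_1$ to $\partial_2$.
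\end{enumerate}
\end{prop}
\begin{proof}
Let $\partial$ satisfy $A[E]$; for (b), take $\partial=\partial_1$. Put $Q=\rng(\partial)$, and define
\[
g\cdot\partial\alpha=\partial(\widehat g\alpha)\qquad(g\in\Sym(U)).
\]
This is well-defined because automorphisms preserve $E$. It is an action because $g\mapsto\widehat g$ is a homomorphism, by the uniqueness in (ii). By $A[E]$, the supports of $\alpha$ are exactly the supports of $\partial\alpha$ in the sense of \S\ref{sec:supports}. The operators satisfying $A[E]$ and (C1) are exactly those of the form $f\circ\partial$ with $f$ a placement, and such an operator satisfies (C2) just when $f$ is grounded.

For (a), split $U$ into two large parts and let $f_0$ inject $Q$ into the first. Then $N_{f_0}$ is large, and so is its closure. Proposition~\ref{prop:inner} gives a grounded placement $f$ with $N_f$ large.

For (b), write $\partial_i=f_i\circ\partial$. A $\sigma$-automorphism preserves $U$, so those fixing $P$ pointwise are exactly the maps $\widehat g$ for $g\in\Sym(U)$. Such a map carries $\partial_1$ to $\partial_2$ if and only if $g(f_1q)=f_2(g\cdot q)$ for all $q\in Q$. Since $f_1$ and $f_2$ are grounded and $Q=Q[U]$, Proposition~\ref{prop:recursion} says that exactly one such $g$ extends the given bijection.
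\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterate}]
For (1), take a model of $T+A[E]$, choose $f$ in it as in Proposition~\ref{prop:general}(a), and reinterpret the operator as $f\circ\partial$. Comprehension and ${\tt AC}$ still hold, since the new operator is definable with a parameter. So we have a model of $T[E]$ with the same $\sigma$-reduct.

For (2), suppose given two copies of $T[E]$. Transporting one of them along an isomorphism between the two copies of $T$, we may suppose that they agree on $\sigma$. By (C3) there is a bijection between their concepts $N$, and Proposition~\ref{prop:general}(b) extends it to an isomorphism.

For (3), Proposition~\ref{prop:general}(b) with $\partial_1=\partial_2$ shows that $T[E]$ is a base, with the same $P$ and with $N$ in place of $U$.
\end{proof}

For the next proof, note that quantification over operators for $E$ can be expressed without $\partial$. Given an operator $\partial$ with range $D$, the schema ${\tt AC}$ provides a family $(\alpha_x)_{x\in D}$ with $\partial\alpha_x=x$, coded by finitely many relations. Then
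\begin{equation}\label{eq:code}
\partial\alpha=\text{the unique $x\in D$ such that }E(\alpha,\alpha_x).
\end{equation}
So we may quantify over these codes instead. We say that $A[E]$ is \emph{satisfiable} if some code defines an operator satisfying it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Proposition~\ref{prop:general} for the trivial base, and categoricity and conservativeness are Theorem~\ref{thm:iterate} for that base. Given a sentence $\varphi$ in the signature $\{\partial\}$, let $\varphi^*$ be the logical sentence saying that some operator satisfies both $C[E]$ and $\varphi$. In $C[E]$, $\varphi$ implies $\varphi^*$ by (\ref{eq:code}), and $\varphi^*$ implies $\varphi$ by relative categoricity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Use the trivial base, and write $\partial_i=f_i\circ\partial$ as in the proof of Proposition~\ref{prop:general}. Then $W_i=\cl_{f_i}(\emptyset)$. By (\ref{eq:injact}), the condition on $\Gamma$ in (1) is (\ref{eq:rec}). So Proposition~\ref{prop:recursion}, with $p$ empty, gives existence and uniqueness. Suppose that the field $F$ of $\alpha$ is included in $W_1$ and is not large. By Lemma~\ref{lem:large}, $F$ is a support of $\alpha$ and some permutation $\pi$ agrees with $\Gamma$ on $F$. Then $\Gamma(\partial_1\alpha)=\partial_2(\pi\alpha)=\partial_2(\Gamma\alpha)$.

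For (2), fix one isomorphism $\Delta$. The isomorphisms are the composites of $\Delta$ with the automorphisms of $(V,\partial_1)$. These automorphisms are the maps $\Gamma_p$, for $p$ a permutation of the non-abstracts of $\partial_1$. Now apply Proposition~\ref{prop:fixed}.
\end{proof}

Walsh and Ebels-Duggan also consider the hypothesis that every object is an abstract. With induction, this gives the exact analogue of Dedekind's theorem.

\begin{cor}\label{cor:surj}
Let $E$ be logical and let $\partial$ satisfy $A[E]$. Between any two grounded surjective operators for $E$ there is exactly one isomorphism. Such an operator exists if and only if the core of $\partial$ is large.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:main}(2). If the core is large, apply Proposition~\ref{prop:inner} with $X=\emptyset$. Conversely, the core of a grounded surjective operator is $V$, and all cores are equinumerous by Theorem~\ref{thm:core}.
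\end{proof}

\section{Examples and Non-Examples}\label{sec:examples}

\subsection{Hume's Principle and its Relatives}

Following \cite{WED}, call a logical principle \emph{permutation invariant} if it proves $E(\alpha,\pi\alpha)$ for all $\alpha$ and all permutations $\pi$. Hume's Principle is an example. For such a principle the empty concept supports everything, the core is the range of the operator, and the map of Theorem~\ref{thm:core} is the natural bijection $\partial_1\alpha\mapsto\partial_2\alpha$. The next result explains why permutation invariance appears in \cite[Theorem 1.2]{WED}: it marks the principles which get induction for free.

\begin{prop}
A logical principle $A[E]$ proves ${\tt Ind}$ if and only if it is permutation invariant.
\end{prop}
\begin{proof}
If the empty concept supports everything, then every closed concept contains all the abstracts, and ${\tt Ind}$ follows. Conversely, take a model of $A[E]$ in which some abstract $q$ lies outside $Q[\emptyset]$. Choose a large $Y$ with large complement, identify it with $V\times V$, and put $j_i(x)=(i,x)$ and $q_i=j_i\cdot q$. By Proposition~\ref{prop:functor}(b), $q_i\in Q[\{i\}\times V]\setminus Q[\emptyset]$. So by (\ref{eq:meet}) the $q_i$ are distinct, and none lies in $Q[V\setminus Y]$. Let $f$ map the $q_i$ bijectively onto $Y$ and inject the rest of $Q$ into $V\setminus Y$. Then $V\setminus Y$ is $f$-closed and includes $N_f$. So $f\circ\partial$ satisfies $A[E]$ but not ${\tt Ind}$.
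\end{proof}

\subsection{New V}

In Boolos' New~V \cite{Boolos}, two concepts are equivalent if they are equal or both large. A large concept has empty support. If $X$ is not large, its supports are the $S\supseteq X$ with large complement, since a member of $X\setminus S$ could be transposed with an object outside $X\cup S$. So ${\tt Ind}$ is $\in$-induction, and the core consists of the well-founded sets built over the single atom $\partial V$. Here Theorem~\ref{thm:main} reduces to familiar facts: the passage to the well-founded sets, and Zermelo's isomorphism theorem. The ill-founded models studied in \cite{JU}, which are used in \cite[\S5.2]{WED} to refute categoricity, are the ones which ${\tt Ind}$ excludes.

\subsection{Germs of Sequences}

Let two binary relations be equivalent if neither is an ordering of type $\omega$, or if both are and their $n$-th elements coincide for all but finitely many $n$. This principle has a standard model of size $2^{\aleph_0}$. The supports of an ordering of type $\omega$ are the concepts with large complement which contain all but finitely much of its field. Their intersection is empty, although the empty concept is not a support. So a germ depends on other objects without depending on any one of them. This is why ${\tt Ind}$ is stated in terms of all supports, rather than in terms of a relation of constituency.

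\subsection{Finite Universes}

Some assumption like ${\tt Pair}$ is needed. On a finite universe with at least three objects, let two linear orderings of $V$ be equivalent if an even permutation carries one to the other, and put all other binary relations in a third class. This principle is satisfiable. But if every permutation fixing $S$ pointwise preserves an orientation, then $S$ omits at most one object. So even if we drop the largeness clause from (\ref{eq:support}), the concept which omits just the two orientation abstracts is closed, and ${\tt Ind}$ fails for every operator.

\subsection{Arbitrary Axioms and Rigid Universes}

One might suspect that any consistent axiom can be made categorical by choosing a preferred model. The obstacle is that no model need be definable, even up to isomorphism. Let $\varphi$ be a sentence in a signature extending $\sigma$. Call a sentence $\psi$ in the same signature a \emph{completion of $\varphi$ over $\sigma$} if $\varphi\wedge\psi$ is conservative over $\varphi$ for $\sigma$-sentences, and any two copies of $\varphi\wedge\psi$ which share $\sigma$ are provably isomorphic.

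\begin{prop}\label{prop:nonex}
(a) Some consistent second-order sentence has no completion over the empty signature. (b) Let ${\tt PA}^2$ be the second-order Peano axioms, with all objects as numbers. For some $E$ in the signature of arithmetic, ${\tt PA}^2\wedge A[E]$ is consistent and has no completion over that signature.
\end{prop}
\begin{proof}
These claims are arithmetical, so we may argue in a generic extension $L[G]$ in which $\omega_1^L$ is collapsed to $\omega$ by finite conditions. There the constructible reals are countable, and by homogeneity $\mathrm{HOD}=L$. Constructibility of a real is expressible in second-order arithmetic. (For these facts see \cite{Jech}.) We use the standard model with domain $\omega$.

For (a), let $\varphi$ say that $<$ orders $V$ in type $\omega$ and that $X$, read as a set of natural numbers, is not constructible. This is satisfiable in our model. If $\psi$ were a completion, then $\varphi$ would prove the logical sentence $\exists{<}\,\exists X\,(\varphi\wedge\psi)$, which would therefore be true. All its witnesses would be isomorphic, and so would determine the same real. That real would be ordinal definable and not constructible, a contradiction.

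For (b), let $E(X,Y)$ say that $X=Y$ or neither is constructible. There are countably many classes, so $A[E]$ is satisfiable in our model. If $\psi$ were a completion, then by (\ref{eq:code}) and conservativeness some operator for $E$ would satisfy $\psi$. Since arithmetic is rigid, this operator would be unique, and hence ordinal definable. Its restriction to the constructible reals would be an injection of them into $\omega$ lying in $L$, contrary to Cantor's theorem in $L$.
\end{proof}

Part (a) shows that Theorem~\ref{thm:main} depends on the form of abstraction principles. Part (b) shows that the spare objects in Theorem~\ref{thm:iterate} cannot be dispensed with.

\section{Limitation of Size and the Bad Company Problem}\label{sec:bad}

The Bad Company problem is that of separating acceptable abstraction principles from those which are inconsistent, or inconsistent with one another. Our axioms create no new conflicts among logical principles. If $A[E_1],\ldots,A[E_n]$ are logical and hold in a model, then $n$ applications of Proposition~\ref{prop:general}(a) produce operators in that model satisfying the relatively categorical theory $C[E_1][E_2]\cdots[E_n]$.

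Several authors have looked to well-foundedness for a solution. Linnebo \cite{Linnebo} requires individuation to be a well-founded process, and restricts which concepts there are. Horsten and Linnebo \cite{HL} build grounded term models, and find that their method behaves poorly unless the logic is predicative. Groundedness in our sense concerns only which objects an abstract depends on, and leaves the quantifiers in $E$ unrestricted. In this sense, Theorem~\ref{thm:main} shows that every satisfiable logical principle has a grounded operator, with full comprehension intact.

When the universe is well-ordered, supports also locate the possible sources of inconsistency. The following is a deductive form of the theorem of \cite{DNT} that a subgroup of $\Sym(\kappa)$ of index at most $\kappa$ contains the pointwise stabilizer of a set of size less than $\kappa$.

\begin{prop}\label{prop:small}
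Suppose that $V$ can be well-ordered. Then in any action as in \S\ref{sec:supports}, every support of $q$ includes a support of $q$ which is not large.
\end{prop}
\begin{proof}
Well-order $U$ so that no proper initial segment is large, and fix an injection $e:Q\to U$. Let $S$ be a support of $q$, and identify $U\setminus S$ with $(S\times U)\sqcup V$. For a function $u:S\to U$, let $g_u$ interchange each $s\in S$ with $(s,u(s))$. Then the graph of $u$, being $g_uS$, is a support of $g_u\cdot q$.

Let $Q'$ consist of the objects of the form $g_u\cdot q$. By ${\tt AC}$, choose for each $a\in Q'$ a function $u_a$ with $g_{u_a}\cdot q=a$. Let $u(s)$ be the least element of $U$ outside $\{u_a(s):a\in Q',\ e(a)<s\}$. There is one, since this concept is no bigger than the segment below $s$. Put $a=g_u\cdot q$. The graphs of $u$ and $u_a$ both support $a$, and hence so does their intersection $D$. Then $g_u^{-1}D$ is a support of $q$ included in $\{s\in S:s\leq e(a)\}$, which is not large.
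\end{proof}

So in the logic of \cite{WED}, on an infinite universe, every satisfiable logical principle obeys limitation of size: each abstract depends on fewer objects than there are. For a converse, let $E^*(\alpha,\beta)$ say that $E(\pi\alpha,\beta)$ for some permutation $\pi$.

\begin{cor}\label{cor:two}
Suppose that $V$ can be well-ordered and that New~V is satisfiable. Let $E$ be a logical equivalence relation. Then $A[E]$ is satisfiable if and only if (i) every $\alpha$ has a support which is not large, and (ii) $A[E^*]$ is satisfiable.
\end{cor}
\begin{proof}
Given an operator $\partial$ for $E$, (i) follows from Propositions~\ref{prop:supports} and~\ref{prop:small}. Sending $\alpha$ to the least object of the form $\partial(\pi\alpha)$ gives (ii).

Conversely, let $\partial^*$ be an operator for $E^*$. For each $o\in\rng(\partial^*)$, choose $\alpha_o$ with $\partial^*\alpha_o=o$, and a support $S_o$ of $\alpha_o$ which is not large. By ${\tt Pair}$ and New~V, functions on $S_o$ have objects as codes. Given $\beta$, let $o=\partial^*\beta$, let $c$ be the least code of a restriction $\pi\upharpoonright S_o$ where $\pi$ is a permutation with $E(\pi\alpha_o,\beta)$, and put $\partial\beta=\langle o,c\rangle$. This depends only on the $E$-class of $\beta$. It also determines that class, because permutations agreeing on $S_o$ send $\alpha_o$ to equivalent arguments.
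\end{proof}

Basic Law~V violates (i), since a large concept with large complement has no support of the required kind. Unrestricted abstraction of order-types has empty supports and violates (ii). Under the hypotheses of the corollary, the paradoxes of Russell and Burali-Forti thus exemplify the only two ways in which a logical principle can fail, at any arity or order.

\section{Fine and Hodes on Determinacy}\label{sec:fine}

Fine \cite{Fine} studies generated and minimal models for abstraction on concepts. Two of his categoricity theorems are presented in \cite[\S7]{WED}. The first says that if equinumerous concepts are always equivalent, then two operators with equinumerous non-abstracts are isomorphic (\cite{Fine} p.~126). Given ${\tt Pair}$, this is a case of Theorem~\ref{thm:main}(2) in which ${\tt Ind}$ holds automatically. The second is a similar result for his general theory of abstraction (\cite{Fine} p.~189).

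For concepts one has Fine's classification of the invariant equivalence relations, later sharpened by Ebels-Duggan \cite{ED}. It rests on the fact that a concept is determined up to permutation by two cardinals, and nothing like this holds for relations. Proposition~\ref{prop:supports} makes a classification unnecessary, since it looks only at the action on the abstracts. This is why arity, order and earlier vocabulary make no difference to our proofs.

Fine doubted that categoricity secures determinacy of truth-value, because it seems to presuppose a grasp of how many non-abstracts there are (\cite{Fine} p.~94). The same doubt could be raised about axiom (C3). It does not touch Theorem~\ref{thm:core}(1), which assumes nothing about the non-abstracts.

Hodes \cite{Hodes} seeks determinacy by supervaluating over operators. In the form given in \cite[\S8]{WED}, a sentence is bivalent at $\kappa$ if it has the same truth-value in all standard models of $A[E]$ of cardinality $\kappa$. Suppose that we admit only the models of $C[E]$. By Theorem~\ref{thm:main}, for every logical $E$ and every infinite $\kappa$ at which $A[E]$ has a standard model, there is an admissible model, and it is unique up to isomorphism. So every sentence becomes bivalent. Theorem~\ref{thm:core}(2) then separates truth from reference. Hero and Claudio agree on all sentences, but one of Hero's objects has a unique counterpart among Claudio's just when it belongs to the core.

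\section{Conclusions}

The negative results of \cite{WED} and \cite{ED} concern abstraction principles taken alone. Our results show that their failures of categoricity have only two sources: the number of non-abstracts, and the absence of induction. Both can be removed conservatively, by the same two axioms, for every logical principle. In this respect abstraction principles stand with the axioms of arithmetic and set theory, and by Proposition~\ref{prop:nonex} they do better than second-order axioms in general.

Three limitations should be noted. First, as in \cite{WED}, the two agents share a universe and a logic, and nothing here fixes the size of that universe. Second, the added axioms are not themselves abstraction principles, and their conservativeness does not settle whether they share the epistemic status claimed for Hume's Principle. Third, we have used ${\tt AC}$, and the place of choice in the neo-logicist programme is disputed (cf.\ \cite{RS}). In the existence and uniqueness proofs it enters only through Lemma~\ref{lem:large}(a) and the first paragraph of the proof of Lemma~\ref{lem:dense}. We have not been able to remove these uses, so we close with a question.

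\begin{Q}
Does every logical abstraction principle have a conservative and relatively categorical extension when the background logic has only comprehension and ${\tt Pair}$?
\end{Q}

\end{document}
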